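\documentclass[10pt]{article}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Fw}{F_{\rm w}}
\newcommand{\Gw}{G_{\rm w}}
\newcommand{\cg}{\circledast}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }
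\title{\bfseries A short proof of well-posedness for the\\ nonlocal Cahn--Hilliard equation with\\ nonlocal dynamic boundary condition\\ and boundary penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knopf and Signori introduced a nonlocal Cahn--Hilliard system in which bulk and surface are coupled by a Robin condition for the chemical potentials, and they proved that it has a unique weak solution. We give a short and self-contained proof of their theorem, under weaker assumptions. It consists of one Galerkin scheme, its energy identity, and one passage to the limit. Both the identification of the limit and uniqueness come from a single inequality: the derivative of the energy is strongly monotone up to finitely many modes. No time discretization, regularization, elliptic solution operator or space-time compactness theorem is needed. The same argument characterizes the data that give strong solutions, and it covers the two singular limits of the Robin condition.
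\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded domain with boundary $\Ga$ and outer unit normal $\mathbf n$. This paper is about the system
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi=\Delta\mu &&\quad\text{in }\Om_T:=\Om\times(0,T),\\
&\mu=a_\Om\phi-J*\phi+\Fw'(\cdot,\phi) &&\quad\text{in }\Om_T,\label{CH:MU}\\
&\partial_t\psi=\Delta_\Ga\nu-\beta\deln\mu &&\quad\text{on }\Ga_T:=\Ga\times(0,T),\\
&\nu=a_\Ga\psi-K\cg\psi+\Gw'(\cdot,\psi)+B'(\cdot,\psi) &&\quad\text{on }\Ga_T,\label{CH:NU}\\
&L\deln\mu=\beta\nu-\mu &&\quad\text{on }\Ga_T,\label{CH:BC}\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0),
\end{alignat}
\end{subequations}
which Knopf and Signori \cite{KS} call the Robin model. Its unknowns are the phase fields $\phi,\psi$ and the chemical potentials $\mu,\nu$. The functions $\Fw,\Gw$ are double-well type potentials, $B$ is a boundary penalty, and
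\[
(J*\phi)(x)=\int_\Om J(x-y)\phi(y)\dd y,\qquad
(K\cg\psi)(z)=\int_\Ga K(z-y)\psi(y)\dd S(y),
\]
with $a_\Om=J*1$ and $a_\Ga=K\cg1$. Mobilities and interface parameters are normalized to one, as they are in the analysis of \cite{KS}. Our aim is a simpler proof of the weak well-posedness theorem \cite[Thm.~4.2]{KS}. (Numbers of statements in \cite{KS} refer to the arXiv version.)

\subsection{Previous results}

\paragraph{The nonlocal Cahn--Hilliard equation.}
The nonlocal version of the model of Cahn and Hilliard \cite{CH} is due to Giacomin and Lebowitz \cite{GL}. For the no-flux boundary condition, several routes to existence are known. Colli, Frigeri and Grasselli \cite{CFG} use a Galerkin basis of eigenfunctions, approximate the initial datum, and get compactness from an $H^1$ estimate for $\phi$ and a bound for $\partial_t\phi$. The $H^1$ estimate requires differentiating the formula for $\mu$ in space. This is not possible in \eqref{CH}, where the potentials are only measurable in the space variable. Another route is to identify a subdifferential in $H^{-1}$ and apply the theory of maximal monotone operators \cite{Brezis}, as is done in \cite{ABG}. An abstract theory for evolution inclusions of this kind was developed by Colli, Krej\v c\'\i, Rocca and Sprekels \cite{CKRS}. For singular potentials, see also \cite{GGG}.

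\paragraph{The nonlocal equation with dynamic boundary conditions.}
The coupling \eqref{CH:BC} comes from the local model in \cite{KLLM}. The well-posedness proof in \cite{KS} uses minimizing movements for a dual norm, which is built from a bulk-surface elliptic problem on a space with a mass constraint. It then needs the Euler--Lagrange equations and their multipliers, a generalized Poincar\'e inequality, H\"older estimates for the time interpolants, the Arzel\`a--Ascoli theorem, and Sobolev estimates for both convolutions. Lv and Wu \cite{LW} later treated singular potentials, which we do not consider here, on smooth domains. They combine a Yosida approximation, a Galerkin scheme and a compactness argument.

\subsection{The idea of the proof}

For $u=(\phi,\psi)$ and $w=(\mu,\nu)$, the system reads $\langle\partial_tu,\eta\rangle=-D_L(w,\eta)$ and $w=E'(u)$, where $D_L$ is a nonnegative form and $E$ is the free energy. We never invert $D_L$. Instead we integrate in time. With $W(t)=\int_0^tw$, we have
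\[
(u-u_0,\eta)=-D_L(W,\eta),\qquad\text{and hence}\qquad (w,u-u_0)=-\frac12\ddt D_L(W,W).
\]
The first identity controls any finite number of modes of $u$. The second controls the product $(w,u)$. Nothing more is needed, because $E'$ is strongly monotone up to finitely many modes (Lemma~\ref{LEM:KEY}). Since the Galerkin scheme is posed in an affine space through $u_0$, the initial datum need not be approximated, and the basis need not consist of eigenfunctions.

The individual devices are known. The passage to the limit is Minty's argument \cite{Minty}, in the Galerkin form of \cite[Ch.~2]{Lions}. Time integrals as test functions go back to Oleinik's uniqueness proof for the porous medium equation (see \cite[Ch.~5]{Vazquez}), and they also appear in \cite{KS}. The replacement of a Hilbert--Schmidt convolution by an operator of finite rank plus a small error was used by Gwiazda, Skrzeczkowski and Trussardi \cite{GST}, and for the present model in \cite{LW}, to obtain convergence rates. Our contribution is to base the whole existence and uniqueness proof on this splitting, so that the constructions listed above become unnecessary.

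The proof of the main result, Theorem~\ref{THM:MAIN}, ends in Section~\ref{SEC:WEAK}. Sections~\ref{SEC:STRONG} and~\ref{SEC:LIM} apply the same argument to strong solutions and to the limits $L\to0$ and $L\to\infty$.

\section{Preliminaries}

\subsection{Notation}
For the exponents $p,q\ge2$ in (A3) below, put
\[
\XX:=L^p(\Om)\times L^q(\Ga),\qquad \LL^2:=L^2(\Om)\times L^2(\Ga),\qquad \HH^k:=H^k(\Om)\times H^k(\Ga).
\]
Then $\XX\subset\LL^2\subset\XX'$. We write $\norm\cdot$ for the norm of $\LL^2$, and $(\cdot,\cdot)$ for its inner product and also for the pairing of $\XX'$ with $\XX$. We use the trace theorem, the compactness of the embedding $\HH^1\subset\LL^2$, and the density of pairs of Lipschitz functions in $\HH^1$ and in $\XX$.

\subsection{Assumptions}
The inequalities below hold for all $s\in\R$ and almost all $x\in\Om$, $z\in\Ga$. Primes on the potentials denote derivatives in $s$.
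\begin{enumerate}[label=(A\arabic*)]
\item $\Om\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $T,L>0$ and $\beta\in\R$.
\item $J\in L^1_{\rm loc}(\R^d)$ and $K\in W^{1,1}_{\rm loc}(\R^d)$ are even and nonnegative. On $\Ga$, the function $K(z-\cdot)$ is understood as a trace.
\item $\Fw$ and $\Gw$ are measurable in the space variable and $C^2$ in $s$. There are $p,q\ge2$ and $c_*,c_\cg,\alpha_{\Fw},\alpha_{\Gw},C>0$ such that
\begin{gather*}
\Fw''(x,s)+a_\Om(x)\ge c_*,\qquad \Gw''(z,s)+a_\Ga(z)\ge c_\cg,\\
\alpha_{\Fw}|s|^p-C\le\Fw(x,s)\le C(1+|s|^p),\qquad |\Fw'(x,s)|\le C(1+|s|^{p-1}),\\
\alpha_{\Gw}|s|^q-C\le\Gw(z,s)\le C(1+|s|^q),\qquad |\Gw'(z,s)|\le C(1+|s|^{q-1}).
\end{gather*}
\item $B$ is measurable in $z$ and $C^1$ in $s$. The function $B'(z,\cdot)$ is Lipschitz with a constant $\mathrm L_B<c_\cg$, and for some $\alpha_B<\alpha_{\Gw}$,
\[
|B(z,s)|\le\alpha_B|s|^q+C,\qquad |B'(z,s)|\le C(1+|s|^{q-1}).
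\]
\end{enumerate}

\begin{rem}
These conditions are implied by (A1)--(A5) of \cite{KS}. That paper requires in addition, among other things, $d\le3$, $\beta\ne0$, $p>d$, $J\in W^{1,1}(\R^d)$, $K\in W^{2,r}(\R^d)$ with $r>1$, and weak continuity of $\psi\mapsto B'(\cdot,\psi)$. Our (A2) allows $J(x)=|x|^{-\omega}$ with $\omega<d$ and $K(x)=|x|^{-\gamma}$ with $\gamma<d-1$. For $d=3$ this includes the Coulomb kernel on the surface, which is excluded in \cite[Rem.~2.7]{KS}.
\end{rem}

\subsection{Forms and projections}
For $w=(\mu,\nu)$ and $\eta=(\zeta,\xi)$ in $\HH^1$, let
\begin{align*}
D_\infty(w,\eta)&:=\int_\Om\nabla\mu\cdot\nabla\zeta\dd x+\int_\Ga\nabla_\Ga\nu\cdot\nabla_\Ga\xi\dd S,\\
D_L(w,\eta)&:=D_\infty(w,\eta)+\frac1L\int_\Ga(\beta\nu-\mu)(\beta\xi-\zeta)\dd S,
\end{align*}
and abbreviate $D_L(w):=D_L(w,w)$. These forms are continuous, symmetric and nonnegative. So they obey the Cauchy--Schwarz inequality, and $w\mapsto D_L(w)$ is weakly lower semicontinuous.

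As $\HH^1$ and $\XX$ are separable, there is a sequence of Lipschitz pairs whose span is dense in both. The Gram--Schmidt process turns it into an orthonormal basis $(e_j)$ of $\LL^2$ with the same span. We set
\[
Z_n:=\operatorname{span}\{e_1,\dots,e_n\},\qquad P_nf:=\sum_{j=1}^n(f,e_j)\,e_j\quad\text{for }f\in\XX'.
\]

\subsection{The convolution operator}
We need only the following fact about the convolutions. Its short proof is in the Appendix.

\begin{lem}\label{LEM:K}
The functions $a_\Om$ and $a_\Ga$ are bounded, and $\KK(\phi,\psi):=(J*\phi,K\cg\psi)$ defines a compact self-adjoint operator on $\LL^2$.
\end{lem}

\section{The gradient flow structure}

The free energy of $u=(\phi,\psi)\in\XX$ is
\begin{equation}\label{E}
\begin{aligned}
E(u)&:=\frac14\int_\Om\int_\Om J(x-y)|\phi(x)-\phi(y)|^2\dd y\dd x+\int_\Om\Fw(\cdot,\phi)\dd x\\
&\quad+\frac14\int_\Ga\int_\Ga K(z-y)|\psi(z)-\psi(y)|^2\dd S(y)\dd S(z)+\int_\Ga(\Gw+B)(\cdot,\psi)\dd S.
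\end{aligned}
\end{equation}
Put $F:=\Fw+\frac12a_\Om s^2$ and $G:=\Gw+\frac12a_\Ga s^2$. Expanding the squares gives
\[
E(u)=\Phi(u)-\tfrac12(\KK u,u),\qquad \Phi(u):=\int_\Om F(\cdot,\phi)\dd x+\int_\Ga(G+B)(\cdot,\psi)\dd S .
\]

\begin{lem}\label{LEM:E}
The energy $E$ is bounded below, weakly sequentially lower semicontinuous and of class $C^1$ on $\XX$, and its sublevel sets are bounded. Its derivative
\[
E'(u)=\big(F'(\cdot,\phi)-J*\phi,\ G'(\cdot,\psi)+B'(\cdot,\psi)-K\cg\psi\big)\in\XX'
\]
is bounded on bounded sets.
\end{lem}

\begin{proof}
The upper growth bounds, dominated convergence and H\"older's inequality give the claims on $E'$. Discarding the double integrals in \eqref{E}, we get
\[
E(u)\ge\alpha_{\Fw}\norm\phi_{L^p(\Om)}^p+(\alpha_{\Gw}-\alpha_B)\norm\psi_{L^q(\Ga)}^q-C.
\]
With $c:=\frac12\min\{c_*,c_\cg-\mathrm L_B\}>0$, assumptions (A3) and (A4) yield
\begin{equation}\label{PHI}
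(\Phi'(u)-\Phi'(v),u-v)\ge2c\norm{u-v}^2\qquad\text{for all }u,v\in\XX .
\end{equation}
Thus $\Phi$ is convex and continuous, hence weakly lower semicontinuous. The term $(\KK u,u)$ is weakly sequentially continuous because $\KK$ is compact.
\end{proof}

In particular, \eqref{CH:MU} and \eqref{CH:NU} say that $w=E'(u)$. The next lemma is the heart of the proof.

\begin{lem}\label{LEM:KEY}
There are $k\in\mathbb N$ and $\kappa\ge0$, independent of $L$, such that $P:=P_k$ satisfies
\begin{alignat}{2}
\norm\eta_{\HH^1}^2&\le2D_\infty(\eta)+2\norm{P\eta}^2&&\qquad\text{for all }\eta\in\HH^1,\label{COER}\\
c\norm{u-v}^2&\le(E'(u)-E'(v),u-v)+\kappa\norm{P(u-v)}^2&&\qquad\text{for all }u,v\in\XX.\label{MON}
\end{alignat}
\end{lem}

\begin{proof}
The contractions $I-P_n$ tend to zero pointwise on $\LL^2$, hence uniformly on relatively compact sets. Two such sets are the unit ball of $\HH^1$ and the image under $\KK$ of the unit ball of $\LL^2$. So for large $k$,
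\[
\norm{(I-P)\eta}^2\le\tfrac12\norm\eta_{\HH^1}^2\qquad\text{and}\qquad\norm{(I-P)\KK f}\le\tfrac c2\norm f
\]
for all $\eta\in\HH^1$ and $f\in\LL^2$. The first bound gives \eqref{COER}, since $\norm\eta_{\HH^1}^2=D_\infty(\eta)+\norm{P\eta}^2+\norm{(I-P)\eta}^2$. The second gives
\[
(\KK f,f)=((I-P)\KK f,f)+(\KK f,Pf)\le c\norm f^2+\frac{\norm\KK^2}{2c}\norm{Pf}^2 .
\]
Taking $f=u-v$ and using \eqref{PHI}, we obtain \eqref{MON}.
\end{proof}

\section{Weak and strong well-posedness of the Robin model}

\subsection{Notion of a weak solution}

This is \cite[Def.~4.1]{KS}, written for pairs.

\begin{defn}\label{DEF}
Let $u_0=(\phi_0,\psi_0)\in\LL^2$ and $m:=\beta\int_\Om\phi_0\dd x+\int_\Ga\psi_0\dd S$. The pairs $u=(\phi,\psi)$ and $w=(\mu,\nu)$ form a weak solution of \eqref{CH} if they have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
u\in C^{0,\frac12}([0,T];(\HH^1)')\cap H^1(0,T;(\HH^1)')\cap L^\infty(0,T;\XX),\qquad w\in L^2(0,T;\HH^1),
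\]
and $\beta\int_\Om\phi(t)\dd x+\int_\Ga\psi(t)\dd S=m$ for almost all $t$.
\item We have $u(0)=u_0$ and, for almost all $t$,
\begin{equation}\label{WF}
\langle\partial_tu,\eta\rangle_{\HH^1}=-D_L(w,\eta)\quad\text{for all }\eta\in\HH^1,\qquad w=E'(u).
\end{equation}
\item For all $t\in[0,T]$, we have $E(u(t))+\frac12\int_0^tD_L(w)\dd s\le E(u_0)$.
\end{enumerate}
\end{defn}

In \cite{KS} the equation $w=E'(u)$ is tested with bounded functions, which is equivalent. The two Robin terms in \cite[(4.2a), (4.2b)]{KS} are printed with the opposite sign. The sign in \eqref{WF} is the one obtained from \eqref{CH} by integration by parts, and it agrees with the inner product and the energy inequality of \cite{KS}.

\subsection{Weak well-posedness}\label{SEC:WEAK}

\begin{thm}\label{THM:MAIN}
Assume \textup{(A1)--(A4)}. For every $u_0=(\phi_0,\psi_0)\in\LL^2$ with $F(\cdot,\phi_0)\in L^1(\Om)$ and $G(\cdot,\psi_0),B(\cdot,\psi_0)\in L^1(\Ga)$, the system \eqref{CH} has exactly one weak solution. This solution even satisfies
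\begin{equation}\label{EI}
E(u(t))+\int_0^tD_L(w)\dd s\le E(u_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{thm}

\begin{proof}
By the lower bounds in (A3), we have $u_0\in\XX$.

\step{Step 1: Galerkin scheme.}
We look for $u_n:[0,T]\to u_0+Z_n$ with $u_n(0)=u_0$ and
\begin{equation}\label{GAL}
(\partial_tu_n,\eta)=-D_L(w_n,\eta)\quad\text{for all }\eta\in Z_n,\qquad w_n:=P_nE'(u_n).
\end{equation}
This is an ordinary differential equation for the $n$ coefficients of $u_n-u_0$. Its right-hand side is continuous, so Peano's theorem gives a local $C^1$ solution. Both $\partial_tu_n$ and $w_n$ lie in $Z_n$, so
\[
\ddt E(u_n)=(E'(u_n),\partial_tu_n)=(w_n,\partial_tu_n)=-D_L(w_n).
\]
Therefore
\begin{equation}\label{EN}
E(u_n(t))+\int_0^tD_L(w_n)\dd s=E(u_0).
\end{equation}
By Lemma~\ref{LEM:E}, $u_n(t)$ and $E'(u_n(t))$ are bounded in $\XX$ and $\XX'$, uniformly in $n$ and $t$. In particular, the solution extends to $[0,T]$. With $W_n(t):=\int_0^tw_n\dd s$, equation \eqref{GAL} becomes
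\begin{equation}\label{INTN}
(u_n(t)-u_0,\eta)=-D_L(W_n(t),\eta)\qquad\text{for all }\eta\in Z_n,\ t\in[0,T].
\end{equation}

\step{Step 2: Weak limits.}
For $n\ge k$, the function $Pw_n=PE'(u_n)$ is uniformly bounded. Hence \eqref{COER} and \eqref{EN} bound $w_n$ in $L^2(0,T;\HH^1)$. Along a subsequence, $w_n\wto w$ in that space, and then $W_n(t)\wto W(t):=\int_0^tw\dd s$ in $\HH^1$ for every $t$. We claim that there is $u\in L^\infty(0,T;\XX)$ with
\begin{equation}\label{CONV}
u_n(t)\wto u(t)\ \text{ in }\XX\text{ for every }t,\qquad E'(u_n)\wto w\ \text{ in }L^2(0,T;\XX').
\end{equation}
Indeed, $u_n(t)$ is bounded in the reflexive space $\XX$, and each coefficient $(u_n(t),e_j)$ converges by \eqref{INTN}. This gives the first limit, and $u$ is measurable by Pettis' theorem. The sequence $E'(u_n)$ is bounded, and $(E'(u_n),e_j)=(w_n,e_j)$ for $n\ge j$. Since the functions $\chi e_j$ with $\chi\in L^2(0,T)$ span a dense subspace of $L^2(0,T;\XX)$, the second limit follows. Passing to the limit in \eqref{INTN} and using the density of $\bigcup_nZ_n$ in $\HH^1$, we get
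\begin{equation}\label{INT}
(u(t)-u_0,\eta)=-D_L(W(t),\eta)\qquad\text{for all }\eta\in\HH^1,\ t\in[0,T].
\end{equation}

\step{Step 3: Identification of $w$.}
Take $\eta=w_n(t)$ in \eqref{INTN} and $\eta=w(t)$ in \eqref{INT}, and integrate in time. Since $u_n-u_0\in Z_n$, the results are
\[
\int_0^T(E'(u_n),u_n-u_0)\dd t=-\tfrac12D_L(W_n(T)),\qquad\int_0^T(w,u-u_0)\dd t=-\tfrac12D_L(W(T)).
\]
The weak lower semicontinuity of $D_L$ now gives
\begin{equation}\label{LIMSUP}
\limsup_{n\to\infty}\int_0^T(E'(u_n),u_n-u_0)\dd t\le\int_0^T(w,u-u_0)\dd t .
\end{equation}
Let $v\in L^\infty(0,T;\XX)$. By \eqref{MON},
\[
c\norm{u_n-v}^2\le(E'(u_n),u_n-u_0)+(E'(u_n),u_0-v)-(E'(v),u_n-v)+\kappa\norm{P(u_n-v)}^2 .
\]
We integrate in time and let $n\to\infty$. The first term on the right is handled by \eqref{LIMSUP}. The other three converge by \eqref{CONV} and dominated convergence, because $P$ has finite rank. Thus
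\[
c\limsup_{n\to\infty}\int_0^T\norm{u_n-v}^2\dd t\le\int_0^T\Big[(w-E'(v),u-v)+\kappa\norm{P(u-v)}^2\Big]\dd t .
\]
The choice $v=u$ shows that $u_n\to u$ in $L^2(0,T;\LL^2)$. Next choose $v=u-\lambda\eta$ with $\lambda>0$ and $\eta\in L^\infty(0,T;\XX)$, divide by $\lambda$, and let $\lambda\to0$. As $E'$ is continuous and bounded on bounded sets, we obtain $\int_0^T(w-E'(u),\eta)\dd t\ge0$. Since $\eta$ is arbitrary, $w=E'(u)$.

\step{Step 4: The limit is a weak solution.}
Identity \eqref{INT} says that $u(0)=u_0$ and $\partial_tu=-D_L(w,\cdot)\in L^2(0,T;(\HH^1)')$. Hence $u\in H^1(0,T;(\HH^1)')\subset C^{0,\frac12}([0,T];(\HH^1)')$, and \eqref{WF} holds. The choice $\eta=(\beta,1)$ in \eqref{INT} gives conservation of mass. Finally, $u_n(t)\wto u(t)$ for every $t$, so \eqref{EI} follows from \eqref{EN} by weak lower semicontinuity.

\step{Step 5: Uniqueness.}
Every weak solution satisfies \eqref{INT}, as one sees by integrating \eqref{WF}. For two solutions $(u^1,w^1)$ and $(u^2,w^2)$, put $y:=u^1-u^2$ and $Y:=W^1-W^2$. Then, for almost all $t$,
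\begin{equation}\label{DIFF}
(y,\eta)=-D_L(Y,\eta)\quad\text{for all }\eta\in\HH^1,\qquad\partial_tY=E'(u^1)-E'(u^2).
\end{equation}
Taking $\eta=e_1,\dots,e_k$ gives $\norm{Py}^2\le\Lambda D_L(Y)$ with $\Lambda:=\sum_{j\le k}D_L(e_j)$. Taking $\eta=\partial_tY$ gives $(E'(u^1)-E'(u^2),y)=-\frac12\ddt D_L(Y)$. So \eqref{MON} yields
\begin{equation}\label{GRON}
\frac12\ddt D_L(Y)+c\norm y^2\le\kappa\Lambda D_L(Y).
\end{equation}
As $Y(0)=0$, Gronwall's lemma shows that $D_L(Y)=0$. Hence $u^1=u^2$, and then $w^1=w^2$.
\end{proof}

\subsection{Higher regularity and strong well-posedness}\label{SEC:STRONG}

Applied to time shifts, estimate \eqref{GRON} also gives strong solutions.

\begin{thm}\label{THM:STRONG}
The solution in Theorem~\ref{THM:MAIN} satisfies
\begin{equation}\label{REG}
u\in H^1(0,T;\LL^2),\qquad w\in L^\infty(0,T;\HH^1)
\end{equation}
if and only if $w_0:=E'(u_0)\in\HH^1$. If this holds and $\Ga$ is of class $C^2$, then $w\in L^2(0,T;\HH^2)$, $\deln\mu\in L^2(\Ga_T)$, and \eqref{CH} holds almost everywhere.
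\end{thm}

\begin{proof}
Let $w_0\in\HH^1$. Apply \eqref{MON} with $v=u_0$, and use \eqref{INT} as in Step~5. This gives
\[
\frac12\ddt D_L(W)\le D_L(W,w_0)+\kappa\Lambda D_L(W).
\]
Hence $M:=\max_{[0,h]}D_L(W)^{1/2}$ satisfies $\frac12M^2\le hMD_L(w_0)^{1/2}+\kappa\Lambda hM^2$. It follows that $D_L(W(h))\le16h^2D_L(w_0)$ for small $h>0$.

Next, \eqref{DIFF} holds for $u^1=u(\cdot+h)$, $u^2=u$ and $Y=W(\cdot+h)-W$, and now $Y(0)=W(h)$. By \eqref{GRON},
\[
D_L\big(W(t+h)-W(t)\big)+2c\int_0^t\norm{u(s+h)-u(s)}^2\dd s\le16\,e^{2\kappa\Lambda T}h^2D_L(w_0)
\]
for $t\le T-h$. Dividing by $h^2$ and letting $h\to0$, we get $\partial_tu\in L^2(0,T;\LL^2)$ and $D_L(w)\in L^\infty(0,T)$. Since $Pw=PE'(u)$ is bounded, \eqref{COER} gives \eqref{REG}.

Conversely, assume \eqref{REG}. Choose $t_j\to0$ such that $w(t_j)=E'(u(t_j))$ converges weakly in $\HH^1$, hence strongly in $\LL^2$. Since $u(t_j)\to u_0$ in $\LL^2$, a subsequence of $E'(u(t_j))$ tends to $w_0$ almost everywhere. So $w_0\in\HH^1$.

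Finally, by \eqref{WF} and \eqref{REG}, for almost every $t$ we have in the weak sense
\begin{gather*}
\Delta\mu=\partial_t\phi\in L^2(\Om),\qquad\deln\mu=\tfrac1L(\beta\nu-\mu)\in H^{1/2}(\Ga),\\
\Delta_\Ga\nu=\partial_t\psi+\tfrac\beta L(\beta\nu-\mu)\in L^2(\Ga).
\end{gather*}
For $\Ga$ of class $C^2$, weak solutions of these problems lie in $H^2$, with norm bounded by a constant times the sum of their $H^1$ norm and the indicated norms of the data (see \cite[Ch.~2]{Grisvard} and, in local charts, \cite[Thm.~8.8]{GT}). Squaring and integrating in time gives the last assertion.
\end{proof}

\begin{rem}
In \cite[Thm.~4.4]{KS} the datum is taken in $\HH^2$, and the proof passes through the property $w_0\in\HH^1$. That step requires some spatial regularity of the potentials. For example, if $\Fw(x,s)=\frac14f(x)(s^2-1)^2$ and $\phi_0\equiv2$, then the first component of $w_0$ is $6f$, and $f$ may have jumps. By Theorem~\ref{THM:STRONG}, the condition $w_0\in\HH^1$ is exactly what is needed.
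\end{rem}

\section{Singular limits of the Robin model}\label{SEC:LIM}

Formally, \eqref{CH:BC} becomes $\mu|_\Ga=\beta\nu$ as $L\to0$ and $\deln\mu=0$ as $L\to\infty$. The corresponding spaces of test functions are
\[
\VV_0:=\{(\zeta,\xi)\in\HH^1:\zeta|_\Ga=\beta\xi\},\qquad\VV_\infty:=\HH^1 .
\]
Both are closed in $\HH^1$ and dense in $\LL^2$. For the density of $\VV_0$, note that it contains $C_c^\infty(\Om)\times\{0\}$ and that Lipschitz functions on $\Ga$ extend to $\overline\Om$.

\begin{thm}\label{THM:LIM}
Let $\ell\in\{0,\infty\}$, and let $(u^L,w^L)$ be the solutions from Theorem~\ref{THM:MAIN} for a fixed datum $u_0$. There is exactly one pair $u\in L^\infty(0,T;\XX)$, $w\in L^2(0,T;\VV_\ell)$ with $w=E'(u)$ and
\begin{equation}\label{LIM}
(u(t)-u_0,\eta)=-D_\infty(W(t),\eta)\qquad\text{for all }\eta\in\VV_\ell,\ t\in[0,T],
\end{equation}
where $W(t)=\int_0^tw\dd s$. It satisfies \eqref{EI} with $D_\infty$ in place of $D_L$. As $L\to\ell$,
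\[
u^L\to u\text{ in }L^2(0,T;\LL^2),\quad u^L(t)\wto u(t)\text{ in }\XX\text{ for all }t,\quad w^L\wto w\text{ in }L^2(0,T;\HH^1).
\]
Moreover, $\norm{\beta\nu^L-\mu^L}_{L^2(\Ga_T)}\le C\sqrt L$ with $C$ independent of $L$.
\end{thm}

\begin{proof}
By \eqref{EI}, Lemma~\ref{LEM:E} and \eqref{COER}, the bounds of Steps~1 and~2 hold for $(u^L,w^L)$ uniformly in $L$, and so does the last assertion. Every sequence $L\to\ell$ therefore has a subsequence along which $E'(u^L)=w^L\wto w$ in $L^2(0,T;\HH^1)$, and $w$ takes its values in $\VV_\ell$.

For $\eta\in\VV_\ell$, we have $D_L(W^L(t),\eta)\to D_\infty(W(t),\eta)$, because the Robin term vanishes if $\ell=0$ and is $O(1/L)$ if $\ell=\infty$. As $\VV_\ell$ is dense in $\LL^2$, we obtain \eqref{CONV} and \eqref{LIM} as in Step~2. Furthermore,
\[
\int_0^T(E'(u^L),u^L-u_0)\dd t=-\tfrac12D_L(W^L(T))\le-\tfrac12D_\infty(W^L(T)),
\]
while \eqref{LIM} gives $\int_0^T(w,u-u_0)\dd t=-\frac12D_\infty(W(T))$. So \eqref{LIMSUP} holds. The rest of Step~3 uses only \eqref{CONV}, \eqref{LIMSUP} and the uniform bounds, and it gives $w=E'(u)$ and the strong convergence. The energy inequality follows by lower semicontinuity.

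The proof of \eqref{MON} is valid for any orthonormal basis of $\LL^2$. With a basis contained in $\VV_\ell$, Step~5 proves uniqueness for \eqref{LIM}. Hence the whole family converges.
\end{proof}

\begin{rem}
As in Step~4, \eqref{LIM} gives $u\in H^1(0,T;\VV_\ell')\subset C^{0,\frac12}([0,T];\VV_\ell')$ and the mass conservation laws. Also $\partial_tu^L=-D_L(w^L,\cdot)\wto\partial_tu$ in $L^2(0,T;\VV_\ell')$. For $\ell=\infty$, Steps~1--4 apply to the bulk problem and to the surface problem separately, so by uniqueness each component satisfies its own energy inequality. This recovers parts (a) of \cite[Thms.~5.4 and 5.5]{KS}, with almost everywhere convergence understood along subsequences. We do not revisit their parts (b), which concern limits of strong solutions.
\end{rem}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{LEM:K}]
After multiplication by an even cut-off function, we may assume that $J\in L^1(\R^d)$ and $K\in W^{1,1}(\R^d)$. The trace theorem $W^{1,1}(\Om)\to L^1(\Ga)$ and translation invariance give
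\begin{equation}\label{SCHUR}
\sup_{x\in\Om}\int_\Om|J(x-y)|\dd y\le\norm J_{L^1(\R^d)},\qquad\sup_{z\in\Ga}\int_\Ga|K(z-y)|\dd S(y)\le C\norm K_{W^{1,1}(\R^d)}.
\end{equation}
So $a_\Om$ and $a_\Ga$ are bounded. Choose even $J_i,K_i\in C_c^\infty(\R^d)$ that converge to $J$ and $K$ in these norms. By \eqref{SCHUR}, applied to $K-K_i$ and $K_i-K_j$, the kernels $K_i(z-y)$ converge in $L^1(\Ga\times\Ga)$ to a measurable and symmetric version of $K(z-y)$.

If a symmetric kernel $\rho$ satisfies $\int|\rho(x,y)|\dd y\le M$ for almost all $x$, then
\[
\iint|\rho(x,y)f(x)g(y)|\le\Big(\iint|\rho(x,y)|f(x)^2\Big)^{1/2}\Big(\iint|\rho(x,y)|g(y)^2\Big)^{1/2}\le M\norm f_{L^2}\norm g_{L^2}.
\]
Together with \eqref{SCHUR}, this shows that $\KK$ is bounded and self-adjoint, and that it is the norm limit of the operators with kernels $J_i,K_i$. These kernels are bounded, so the approximating operators are Hilbert--Schmidt. Hence $\KK$ is compact.
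\end{proof}

\begin{thebibliography}{99}
\footnotesize
\setlength\itemsep{0pt}

\bibitem{ABG} H.~Abels, S.~Bosia and M.~Grasselli. Cahn--Hilliard equation with nonlocal singular free energies. \emph{Ann. Mat. Pura Appl.}, 194:1071--1106, 2015.

\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CH} J.~W. Cahn and J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.}, 28:258--267, 1958.

\bibitem{CFG} P.~Colli, S.~Frigeri and M.~Grasselli. Global existence of weak solutions to a nonlocal Cahn--Hilliard--Navier--Stokes system. \emph{J. Math. Anal. Appl.}, 386:428--444, 2012.

\bibitem{CKRS} P.~Colli, P.~Krej\v c\'\i, E.~Rocca and J.~Sprekels. Nonlinear evolution inclusions arising from phase change models. \emph{Czechoslovak Math. J.}, 57:1067--1098, 2007.

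\bibitem{GGG} C.~G. Gal, A.~Giorgini and M.~Grasselli. The nonlocal Cahn--Hilliard equation with singular potential: well-posedness, regularity and strict separation property. \emph{J. Differential Equations}, 263:5253--5297, 2017.

\bibitem{GL} G.~Giacomin and J.~L. Lebowitz. Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits. \emph{J. Stat. Phys.}, 87:37--61, 1997.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{GST} P.~Gwiazda, J.~Skrzeczkowski and L.~Trussardi. On the rate of convergence of Yosida approximation for the nonlocal Cahn--Hilliard equation. \emph{IMA J. Numer. Anal.}, published online 2024.

\bibitem{KLLM} P.~Knopf, K.~F. Lam, C.~Liu and S.~Metzger. Phase-field dynamics with transfer of materials: the Cahn--Hilliard equation with reaction rate dependent dynamic boundary conditions. \emph{ESAIM Math. Model. Numer. Anal.}, 55:229--282, 2021.

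\bibitem{KS} P.~Knopf and A.~Signori. On the nonlocal Cahn--Hilliard equation with nonlocal dynamic boundary condition and boundary penalization. \emph{J. Differential Equations}, 280:236--291, 2021. arXiv:2004.00093.

\bibitem{Lions} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{LW} M.~Lv and H.~Wu. On the nonlocal Cahn--Hilliard equation with nonlocal dynamic boundary condition and singular potential: well-posedness, regularity and asymptotic limits. \emph{Nonlinearity}, 38(4), 2025. arXiv:2410.15924.

\bibitem{Minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{Vazquez} J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\end{thebibliography}
\end{document}
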